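\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calU}{\mathcal{U}}
\newcommand{\spre}{s^{\mathit{prenex}}}

\title{Succinct Definitions of Graphs\\ with One Quantifier Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_a(n)$ be the length of a shortest first order sentence with at
most $a$ quantifier alternations that defines, up to isomorphism, some
graph of order $n$. Pikhurko, Spencer, and Verbitsky proved that $n$
admits no recursive upper bound in terms of $s_3(n)$. We give a short
proof of their theorem. The run of a counter machine is described by
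three axioms, and three more turn the description into one about graphs.
The resulting sentences have prefix $\forall^*\exists^*$. Thus the
theorem holds already for $s_1(n)$, while it fails for $s_0(n)$.
\end{abstract}

\section{Introduction}

We consider first order sentences about graphs, with relation symbols
$\sim$ for adjacency and $=$ for equality. A sentence \emph{defines} a
finite graph $G$ if its models, finite or infinite, are exactly the
isomorphic copies of $G$. How large can a graph with a short definition
be?

Pikhurko, Spencer, and Verbitsky \cite[Theorem 4.2]{PSV} showed that no
general recursive function of the length bounds the order, even for
sentences with at most three quantifier alternations (see also the survey
\cite[Section 7]{PV}). Our aim is a simpler proof of this superrecursive
gap.

The proof in \cite{PSV} draws the space-time table of a Turing machine in
a graph. It uses eight axioms for a gadget that imposes a linear order,
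four for a coordinate grid over two such orders, and fourteen axioms or
axiom schemes for the table. To make the model unique, the grid has to be
fitted to the computation in both dimensions.

We need neither the grid nor any order axioms. Our structure has one
element for each moment in the run of a counter machine, and the content
of a counter is a set of earlier moments. One additional counter is
incremented at every step and so holds the entire past. It orders the
moments automatically. Moreover, by requiring that at the last moment it
contains all other elements, we exclude every unwanted model, finite or
infinite, at once. To obtain a graph, we replace each element by a copy of
a fixed asymmetric graph and each variable by a tuple of variables. Atomic
formulas then become quantifier-free formulas, so there are no
alternations to count.

The simpler argument also proves more: one alternation is enough. This
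answers the request in \cite[Section 11, Question 2]{PSV} to lower the
alternation number, and also the part of Question 4 there that concerns
$D_0$ and $D_1$. On the other hand, we do not recover the explicit bounds
of \cite{PSV} on the length and the quantifier blocks of the simulating
sentence. The gap does not depend on them.

The methods have a long history. Describing computations by finite models
goes back to Trakhtenbrot \cite{Tra}, and register machines are a standard
tool for this purpose (see \cite{BGG}). Interpretations of relational
structures in graphs are classical as well \cite{Lav}. Our layout, a
gadget for each element and an edge for each related pair, is that of
Kopczy\'nski and Tan \cite{KT}, who recognize the vertices of the gadgets
by means of a separate marker graph. We rely instead on asymmetry and
triangles, a device familiar from the replacement constructions
originating with Frucht \cite{Fru} and Hedrl\'{\i}n and Pultr \cite{HP}.
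Chen and Flum \cite{CF} already combined a machine simulation with an
interpretation in graphs of low quantifier complexity, in order to show
that the size of forbidden induced subgraphs has no recursive bound. No
result of these papers is used below. The only outside fact in our proof
of the gap is the unsolvability of the halting problem.

\section{Background}

\subsection{Logic}\label{ss:logic}

Structures are nonempty and may be infinite. Equality is always
available. A structure with binary relations $R_1,\ldots,R_m$ is
\emph{irreflexive} if $R_l(a,a)$ never holds. The length of a formula $A$
is denoted by $|A|$, and its \emph{quantifier rank} is the depth of nesting
of its quantifiers. For a formula with negations only in front of atoms,
the \emph{alternation number} is the largest number of switches between
$\forall$ and $\exists$ along a chain of nested quantifiers.

A \emph{$\Pi_2$-formula} has the form
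$\forall\bar x\,\exists\bar y\,Q$, where $Q$ is quantifier-free with
negations only in front of atoms, and either quantifier block may be
empty. Its alternation number is at most 1. By the usual prenex rules, the
following can be effectively rewritten as $\Pi_2$-formulas: a Boolean
combination of existential formulas, a conjunction of $\Pi_2$-formulas,
and the universal closure of a $\Pi_2$-formula.

\subsection{Counter machines}

A \emph{register program} is a finite list of instructions acting on
finitely many registers, which hold non-negative integers. One
instruction, not the first, is ``stop''. Each of the others reads either
``add 1 to register $i$ and go to instruction $p$'' or ``if register $i$
is zero, go to $p$; otherwise subtract 1 from it and go to $p'$\,''. It is
undecidable whether a given program reaches ``stop'' when started at its
first instruction with all registers zero \cite{Min,SS}.

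It is convenient to keep the current instruction in the registers too. A
\emph{counter machine} $M$ with $r$ counters is a map
$$
\delta=(\delta_1,\ldots,\delta_r):\{0,1\}^r\to\{-1,0,1\}^r .
$$
At time 0 all counters are zero. The \emph{pattern} at a given time is the
vector $e\in\{0,1\}^r$ with $e_i=1$ iff counter $i$ is nonzero. In one
step, $\delta_i(e)$ is added to counter $i$ for every $i$, except that
decrementing zero leaves zero. The machine \emph{halts} at the first time
$T$ when counter 1 is nonzero. Note that $T\ge1$.

A register program is turned into such a machine as follows. Give each
instruction except the first a new counter, equal to 1 when this
instruction is current and to 0 otherwise, and let counter 1 belong to
``stop''. The pattern then determines the current instruction and the
outcome of its test, and hence the change of every counter. Therefore
halting of counter machines is undecidable.

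\section{A superrecursive gap: Simulating a counter machine}

\begin{definition}
The \emph{succinctness function} $s(n)$ is the least length of a sentence
that defines some graph of order $n$. We write $s_a(n)$ if the alternation
number must be at most $a$, and $\spre_a(n)$ if in addition the sentence
must be prenex. With quantifier rank in place of length, we obtain $q(n)$
and $q_a(n)$.
\end{definition}

\begin{theorem}\label{thm:gap}
Let $\sigma$ be any of the functions $s$, $s_a$, $\spre_a$, $q$, $q_a$,
where $a\ge1$. Then no general recursive function $f$ satisfies
$$
f(\sigma(n))\ge n\quad\mbox{for all }n.
$$
\end{theorem}

The case $\sigma=s_3$ is \cite[Theorem 4.2]{PSV}, and the case
$\sigma=\spre_3$ is \cite[Theorem 5.2]{PSV}. We derive the theorem from
two lemmas.

\begin{lemma}[Simulation Lemma]\label{lem:sim}
From a counter machine $M$ one can compute a $\Pi_2$-sentence $B_M$ over
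binary relation symbols with the following property. If $M$ halts at time
$T$, then $B_M$ has exactly one irreflexive model up to isomorphism, and
this model has $T+1$ elements.
\end{lemma}

\begin{lemma}[Coding Lemma]\label{lem:code}
From a $\Pi_2$-sentence $B$ over binary relation symbols one can compute a
$\Pi_2$-sentence $B^*$ over $\{\sim\}$ with the following property. If $B$
has exactly one irreflexive model up to isomorphism, and this model has
$N<\infty$ elements, then $B^*$ defines a graph of order at least~$N$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Assume that $f$ is such a function. Given a counter machine $M$, compute
$A=(B_M)^*$. If $M$ halts at time $T$, then $A$ defines a graph of some
order $n>T$. Since $A$ is a $\Pi_2$-sentence, we have $\sigma(n)\le|A|$,
and so
$$
T<n\le f(\sigma(n))\le\max_{i\le|A|}f(i).
$$
The right hand side is computable from $M$. Running $M$ for that many
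steps decides whether it halts, which is impossible.
\end{proof}

It remains to prove the two lemmas.

\subsection{Describing a run}

\subsubsection{Counters as sets}

Add to $M$ a counter number 0, the \emph{clock}, with $\delta_0(e)=1$ for
all $e$. The clock is not part of the pattern. For $0\le i\le r$ we
represent counter $i$ at time $n$ by a set
$K_i(n)\subseteq\{0,\ldots,n-1\}$. Put $K_i(0)=\emptyset$ and, if $e$ is
the pattern at time $n$, put
\begin{equation}\label{eq:step}
K_i(n+1)=
\begin{cases}
K_i(n)\cup\{n\}&\text{if }\delta_i(e)=1,\\
K_i(n)&\text{if }\delta_i(e)=0,\\
\{j\in K_i(n): j<l\text{ for some }l\in K_i(n)\}&\text{if }\delta_i(e)=-1.
\end{cases}
\end{equation}
The last line deletes the largest element, if there is one. Hence
$|K_i(n)|$ is the value of counter $i$ at time $n$. For the clock we have
$K_0(n)=\{0,\ldots,n-1\}$.

\subsubsection{The sentence $B_M$}

The relation symbols are $S,C_0,\ldots,C_r$. We write $x\in C_i(t)$ for
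$C_i(t,x)$. The \emph{pattern} of an element $t$ is the vector
$e\in\{0,1\}^r$ with $e_i=1$ iff $C_i(t)\ne\emptyset$. We call $t$
\emph{final} if $e_1=1$. Let $B_M$ be the conjunction of the following
axioms.

\begin{description}
\item[(B1)] Some element is final, and for every $t$ there is $u$ with
$S(t,u)$.
\item[(B2)] If $S(t,u)$ and $t$ is final, then $C_0(t)$ contains every
$x\ne t$, and all of $C_0(u),\ldots,C_r(u)$ are empty.
\item[(B3)] If $S(t,u)$ and $t$ has pattern $e$, then for all $x$
$$
x\in C_i(u)\ \leftrightarrow\
\begin{cases}
x\in C_i(t)\vee x=t&\text{if }\delta_i(e)=1,\\
x\in C_i(t)&\text{if }\delta_i(e)=0,\\
x\in C_i(t)\wedge\exists y\,(x\in C_0(y)\wedge y\in C_i(t))
&\text{if }\delta_i(e)=-1.
\end{cases}
$$
There is one instance for each $e$ with $e_1=0$ and each $0\le i\le r$.
\end{description}

Each of these statements is the universal closure of a Boolean combination
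of existential formulas. By Subsection \ref{ss:logic}, we can write $B_M$
as a $\Pi_2$-sentence.

\subsubsection{Proof of the Simulation Lemma}

Let $M$ halt at time $T$. On the set $\{0,\ldots,T\}$ put $C_i(n)=K_i(n)$,
and let $S$ be the directed cycle $0\to1\to\cdots\to T\to0$. This
structure $\calU_M$ is irreflexive. Its only final element is $T$, and
$x\in C_0(y)$ means $x<y$. Thus (B1) and (B2) hold, while (B3) restates
\eqref{eq:step}.

Now take any irreflexive model of $B_M$, of any cardinality. By (B1) and
(B2) it has an element $t_0$ with all $C_i(t_0)$ empty. By (B1) we can
choose $t_1,\ldots,t_T$ with $S(t_n,t_{n+1})$ for $n<T$. We claim that,
for every $n\le T$, the elements $t_0,\ldots,t_n$ are distinct and
\begin{equation}\label{eq:ind}
C_i(t_n)=\{t_j: j\in K_i(n)\}\quad\text{for all }0\le i\le r.
\end{equation}
This is true for $n=0$. Suppose it is true for all indices up to some
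$n<T$. Then $t_n$ has the pattern of $M$ at time $n$, and so is not final.
Also, for $j,l\le n$ we have $t_j\in C_0(t_l)$ iff $j<l$. Comparing (B3)
with \eqref{eq:step}, we obtain \eqref{eq:ind} for $n+1$. In particular,
$C_0(t_{n+1})=\{t_0,\ldots,t_n\}$, and irreflexivity shows that $t_{n+1}$
is a new element. The claim follows.

By \eqref{eq:ind}, the element $t_T$ is final and
$C_0(t_T)=\{t_0,\ldots,t_{T-1}\}$. It has an $S$-successor by (B1), so
(B2) says that $t_0,\ldots,t_T$ are all the elements of the model.

It remains to identify $S$. If $S(t_n,u)$ with $n<T$, then
$C_0(u)=\{t_0,\ldots,t_n\}$ by (B3), which forces $u=t_{n+1}$. If
$S(t_T,u)$, then $C_0(u)=\emptyset$ by (B2), which forces $u=t_0$. Hence
$n\mapsto t_n$ is an isomorphism from $\calU_M$ onto the model.\qed

\subsection{Passing to graphs}

\subsubsection{The gadget}

Let the relation symbols of $B$ be among $R_1,\ldots,R_m$, where $m\ge1$,
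and put $k=2m+6$. Define a graph $F$ on $\{1,\ldots,k\}$ as follows: take
the path $1,2,\ldots,k-2$, join $k-1$ to the vertex 3, and join $k$ to all
other vertices. Clearly, $F$ is connected and each of its edges lies in a
triangle. Moreover, $F$ has no non-trivial automorphism. Indeed, $k$ is
the only vertex of degree greater than 4, and $F-k$ consists of three
paths of distinct lengths $1$, $2$, and $k-5$ issuing from the vertex~3.

Given an irreflexive structure $\calU=(U,R_1,\ldots,R_m)$, we define a
graph $G(\calU)$ on $U\times\{1,\ldots,k\}$. Call $i$ the \emph{label} of
the vertex $(a,i)$. On each \emph{column} $\{a\}\times\{1,\ldots,k\}$ we
place a copy of $F$ according to the labels. Whenever $R_l(a,b)$ holds, we
add a \emph{cross edge} between $(a,l)$ and $(b,m+l)$. By irreflexivity,
cross edges join different columns.

A \emph{block} in a graph is a tuple of vertices
$\bar x=(x_1,\ldots,x_k)$ such that $i\mapsto x_i$ is an isomorphism from
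$F$ onto an induced subgraph. This property of $\bar x$ is expressed by a
quantifier-free formula.

\begin{lemma}\label{lem:blocks}
The blocks of $G(\calU)$ are exactly the tuples $((a,1),\ldots,(a,k))$
for $a\in U$.
\end{lemma}

\begin{proof}
These tuples are blocks by construction. A triangle not contained in a
column would have two cross edges at a common vertex. Their other ends
have the same label, but vertices with the same label are never adjacent.
So no cross edge lies in a triangle, and hence no block uses a cross edge.
As $F$ is connected, a block fills one column. As $F$ has no non-trivial
automorphism, it lists this column in the order of the labels.
\end{proof}

\subsubsection{Proof of the Coding Lemma}

Write $\bar x=\bar y$ for $\bigwedge_i x_i=y_i$. Let $B^*$ be the
conjunction of the following axioms.

\begin{description}
\item[(G1)] The relation $\sim$ is symmetric and irreflexive, and every
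vertex occurs in a block.
\item[(G2)] If $\bar x\ne\bar y$ are blocks, then $x_i\ne y_j$ for all
$i,j$, and $x_i\not\sim y_j$ unless $\{i,j\}=\{l,m+l\}$ for some
$1\le l\le m$.
\item[(G3)] The sentence obtained from $B$ by replacing each variable $x$
with a tuple $\bar x$ ranging over blocks, each atom $x=y$ with
$\bar x=\bar y$, and each atom $R_l(x,y)$ with
\begin{equation}\label{eq:rel}
\bar x\ne\bar y\ \wedge\ x_l\sim y_{m+l}.
\end{equation}
\end{description}

Since being a block is a quantifier-free condition, all three axioms, and
hence $B^*$, can be written as $\Pi_2$-sentences.

For a graph $H$ satisfying (G1), let $\calU(H)$ be the structure whose
elements are the blocks of $H$ and whose relations are given by
\eqref{eq:rel}. It is irreflexive, and (G3) says precisely that it
satisfies~$B$.

Let $\calU$ be the unique irreflexive model of $B$. By
Lemma~\ref{lem:blocks}, the graph $G(\calU)$ satisfies (G1) and (G2), and
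its structure of blocks is isomorphic to $\calU$. Thus $G(\calU)$
satisfies $B^*$.

Conversely, let $H$ be any model of $B^*$. By (G1) and (G2), $H$ is a
graph partitioned by its blocks, and the edges between different blocks
are exactly those recorded by \eqref{eq:rel}. In other words,
$(\bar x,i)\mapsto x_i$ is an isomorphism from $G(\calU(H))$ onto $H$. By
(G3) and the uniqueness of $\calU$, we have $\calU(H)\cong\calU$, whence
$H\cong G(\calU)$. So $B^*$ defines $G(\calU)$, a graph of order $kN$.\qed

\medskip

The proof of Theorem \ref{thm:gap} is now complete.

\section{One alternation vs.\ none}

The condition $a\ge1$ in Theorem \ref{thm:gap} cannot be dropped, and the
prefix $\forall^*\exists^*$ of our sentences cannot be reversed. Both
facts follow from the classical small model argument for the
Bernays-Sch\"onfinkel class (see \cite{BGG}).

\begin{proposition}
If a sentence with prefix $\exists^p\forall^*$ defines a graph of order
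$n$, then $n\le\max\{p,1\}$. Consequently, $s_0(n)\ge n$.
\end{proposition}

\begin{proof}
The witnesses for the existential quantifiers (or any one vertex, if
$p=0$) induce a subgraph that also satisfies the sentence. This subgraph
must be the whole graph. A sentence $A$ with alternation number 0 has a
prenex form with prefix $\exists^p\forall^*$ where $p\le|A|$, which gives
the second statement.
\end{proof}

Let $D_a(G)$ be the least quantifier rank of a sentence with alternation
number at most $a$ that defines $G$. A superrecursive gap between $D_0$
and $D_3$ was established in \cite{PSV}. The argument given for it in
\cite[Theorem 7.10]{PV} now applies to~$D_1$.

\begin{corollary}
No general recursive function $f$ satisfies $D_0(G)\le f(D_1(G))$ for all
finite graphs $G$.
\end{corollary}

\begin{proof}
Put $\mathit{Tower}(0)=1$ and $\mathit{Tower}(i+1)=2^{\mathit{Tower}(i)}$,
and let $\log^*n$ be the least $i$ with $\mathit{Tower}(i)\ge n$. By
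\cite[Theorem 1]{PSV2}, we have $q_0(n)\ge\log^*n-\log^*\log^*n-2$ for all
$n$, and hence $q_0(n)\ge\frac12\log^*n-3$. If $f$ existed, a graph $G$ of
order $n$ with $D_1(G)=q_1(n)$ would give $q_0(n)\le f(q_1(n))$. Then
$n\le\mathit{Tower}(2f(q_1(n))+6)$ for all $n$, contrary to
Theorem~\ref{thm:gap}.
\end{proof}

\section{Open questions}

\noindent\textbf{1.} Both quantifier blocks of our sentences grow with the
machine. Does the gap persist for the prefix $\forall^c\exists^*$ with a
constant $c$, and if so, for which $c$?

\medskip

\noindent\textbf{2.} Is $D_1(G)$ bounded by a recursive function of the
least quantifier rank of an unrestricted definition of $G$? This part of
\cite[Section 11, Question 4]{PSV} is not settled by our argument.

\end{document}
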